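\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}{\;\longleftrightarrow\;}

\begin{document}

\title{All level rank dualities of unitary spin Chern-Simons theory\\ and the topological phase on lens space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs of $\U(N)$ and $\SU(N)$ Chern-Simons theories that are dual as spin theories. The three standard level rank dualities are only a small part of the answer. We prove that $\U(N)_{K,L}$ is dual to $\U(K)_{-N,\pm L}$ exactly when an explicit quadratic congruence is solvable. This gives infinitely many further dualities for every $N,K\geq2$, as well as the full list of time-reversal invariant theories in this family. For each dual pair the partition functions agree on every closed spin three-manifold, with arbitrary Wilson loops, up to an explicit factor fixed by the Rokhlin invariant. We also derive the phase of the lens space matrix model which Kubo and Yokoyama found numerically, and prove that their duality relations hold for all ranks, levels and lens spaces $L(n,1)$.
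\end{abstract}

\tableofcontents

\section{Introduction}

Level rank duality identifies Chern-Simons theories with different gauge groups \cite{NT,NS}. Its precise form for unitary groups was given by Hsin and Seiberg \cite{HS}. In their notation $\U(N)_{K,L}=(\SU(N)_K\times\U(1)_{NL})/\Z_N$ it reads
\begin{equation}
\U(N)_{K,K}\dual\SU(K)_{-N},\qquad \U(N)_{K,K\pm N}\dual\U(K)_{-N,-N\mp K},
\label{HS}
\end{equation}
where each side is regarded as a spin theory and contains a transparent fermion line. For given $N$ and $K$ this covers three values of the abelian level $L$. For general $L$ the known dual has the larger gauge group $\U(K)\times\U(1)$ \cite{Choi,Nii}.

Kubo and Yokoyama \cite{KY} tested \eqref{HS} with the matrix model obtained by supersymmetric localization on the lens space $L(n,1)$. They found by trial an overall phase with which the two sides agreed in every case that they evaluated. The general validity of these identities and the origin of the phase were left open. Lens space partition functions have been compared with surgery for simply connected groups \cite{Jeffrey,HT}, for bosonic theories with simple gauge group \cite{CFKK} following \cite{CKW}, and for the $\U(1)$ spin theory \cite{OSY}.

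Our first purpose is to settle the question of \cite{KY}. We show that their partition function, phase included, is the surgery sum for the $A_{n-1}$ chain of unknots with the signature factor omitted. This sum depends only on the Wilson lines of the theory, and therefore takes the same value for any dual pair.

Our second and main purpose is to find all the dual pairs. For $N,K\geq2$ and $\eps=\pm1$ we prove
\begin{equation}
\U(N)_{K,L}\dual\U(K)_{-N,\eps L}
\quad\Longleftrightarrow\quad
\exists\, m,x\in\Z:\ \left\{\begin{array}{l}L=K-\eps N+mNK,\\[2pt] Kx^2+2x+\eps m\equiv0 \pmod L.\end{array}\right.
\label{main}
\end{equation}
The second duality in \eqref{HS} is the solution $m=x=0$. Among the other solutions is the family
\begin{equation}
\U(N)_{K,\,K\pm NP^2}\dual\U(K)_{-N,\,-NP^2\mp K}\qquad\text{for every } P\equiv1\pmod K.
\label{family}
\end{equation}
We also prove that there is no further duality between non-abelian $\U(N)$ theories, apart from one series for $\U(2)$.

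The closest earlier results are the following. Delmastro and Gomis \cite{DG} showed that dualities of abelian theories are governed by quadratic congruences. For coprime $N$ and $K$ the theory $\U(N)_{K,L}$ factorizes into an abelian theory and a part independent of $L$ \cite{HLS}, so in that case one can also approach \eqref{main} through their criterion. Our argument needs no such factorization and covers all $N$ and $K$. It uses the idea of Kazhdan and Wenzl \cite{KW} that a category of type $A$ can be reconstructed from its Hecke algebra, and the level rank symmetry of the skein relation used by Blanchet \cite{Blanchet}. Categorical level rank dualities for $\mathfrak{sl}_N$ were proved in \cite{OS,CGY}. To our knowledge the criterion \eqref{main}, the family \eqref{family} and the completeness of the list have not appeared before.

The plan is as follows. Section~\ref{sec:lines} sets up the Wilson lines and the spin partition function. Section~\ref{sec:mm} identifies the matrix model with a surgery sum. Section~\ref{sec:dual} classifies the dualities and compares the partition functions. Section~\ref{sec:disc} contains closing remarks. Three auxiliary statements are proved in the appendices.

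\section{Wilson lines and spin partition function}
\label{sec:lines}

We use unshifted levels and assume $N\geq1$, $K\neq0$, $L\neq0$ and $L\equiv K \pmod N$. The levels of \cite{KY} are
\begin{equation}
k=K+\sgn(K)N,\qquad k'=(L-k)/N.
\label{dict}
\end{equation}
Reversing the signs of all levels inverts the braidings and twists. We therefore describe the case $K>0$, and write $k=N+K$ and $q^x=e^{i\pi x/k}$.

\subsection{Lines of $\U(N)_{K,L}$ and $\SU(N)_K$}
\label{sec:cat}

We take the following standard facts about $\SU(N)_K$ from \cite{Wenzl,BK,Blanchet}. Its lines form a unitary modular category. The simple lines are the Young diagrams $\lambda$ with fewer than $N$ rows and at most $K$ columns, and fusion conserves the number of boxes $|\lambda|$ modulo $N$. The row of length $K$ is an invertible line $J$ of order $N$, with twist $e^{i\pi K(N-1)/N}$ and with monodromy $e^{-2\pi i|\lambda|/N}$ around $\lambda$. The braiding $R$ and the twist $\theta$ of the fundamental line $\square$ satisfy
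\begin{equation}
(R-q^{1-1/N})(R+q^{-1-1/N})=0,\qquad \theta=q^{N-1/N},
\label{suR}
\end{equation}
and both eigenvalues occur if $N,K\geq2$. Finally, every endomorphism of $\square^{\otimes a}$ is a linear combination of braids. For $N=1$ both $\square$ and $J$ mean the trivial line.

To regard $\SU(N)_K$ as a spin theory we tensor it with $\{1,f\}$, where $f$ is a transparent line of dimension $1$ and twist $-1$.

For $\U(N)_{K,L}$ we first form the category $\widehat{\mathcal C}$ with simple lines
\begin{equation}
(\lambda,Q,\eta),\qquad Q\in\Z,\quad Q\equiv|\lambda|\pmod N,\quad \eta\in\Z_2 .
\end{equation}
Here $\eta$ is the power of $f$. The charge $Q$ is additive, and it contributes $e^{i\pi QQ'/(NL)}$ to the braiding and $e^{i\pi Q^2/(NL)}$ to the twist. By the properties of $J$, the line
\begin{equation}
B=\Big(J,\;L,\;K+\frac{L-K}{N}\Big)
\end{equation}
is transparent and has twist $1$. The lines of $\U(N)_{K,L}$ are obtained by identifying $B$ with the trivial line, which implements the $\Z_N$ quotient. Since $L\neq0$, this identification has no fixed points.

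The only transparent simple lines of $\widehat{\mathcal C}$ are $B^j$ and $B^jf$. Indeed, such a line braids trivially with all $(\mu,0,0)$, and these $\mu$ form the centralizer of $J$. The double centralizer theorem \cite{Muger} then gives $\lambda=J^j$. After multiplication by $B^{-j}$ we have $\lambda=\emptyset$, and trivial monodromy with $(\square,1,0)$ requires $NL\,|\,Q$. The line is then a power of $B^N$ up to $f$.

As usual, we call two theories \emph{dual} if their lines form equivalent ribbon categories. Such an equivalence preserves $f$, which is the only non-trivial transparent line.

Let $d_a$ be the quantum dimension, and let $D^2=\sum_a d_a^2$, where the sum runs over simple lines modulo $f$. In $\U(N)_{K,L}$ these are represented by $0\leq Q<|L|$ and $\eta=0$, and each value of $Q$ contributes $1/N$ of the $D^2$ of $\SU(N)_K$. The known value of the latter gives
\begin{equation}
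D^{-1}[\SU(N)_K]=\sqrt{\frac kN}\;\Pi_N,\quad
D^{-1}[\U(N)_{K,L}]=\sqrt{\frac k{|L|}}\;\Pi_N,\quad
\Pi_N=k^{-N/2}\prod_{s<t}^N2\sin\frac{\pi(t-s)}k .
\label{D}
\end{equation}
The numbers $\Pi_N$ and $\Pi_K$ are the absolute values of complementary Vandermonde minors of the unitary $k\times k$ matrix $k^{-1/2}e^{2\pi i st/k}$. Hence
\begin{equation}
\Pi_N=\Pi_K .
\label{Pi}
\end{equation}

\subsection{Partition function on a spin manifold}

Every closed connected spin three-manifold $(M,\mathfrak s)$ arises from surgery on a link $\mathcal L\subset S^3$ with even framings, with $\mathfrak s$ induced from the associated four-manifold \cite{Kaplan}. Let $\ell$ be the number of components of $\mathcal L$, and let $\mathcal W$ be a possibly empty collection of framed Wilson loops. We define the surgery sum
\begin{equation}
I(\mathcal L;\mathcal W)=D^{-\ell-1}\sum_{a_1,\dots,a_\ell}d_{a_1}\cdots d_{a_\ell}\,
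\big\langle\mathcal L(a_1,\dots,a_\ell)\cup\mathcal W\big\rangle ,
\label{I}
\end{equation}
where the bracket is the colored link invariant in $S^3$. Each $a_i$ runs over simple lines modulo $f$. The choice of representatives does not matter because the framings are even. The partition function in the canonical framing is \cite{Witten,KM,Sawin}
\begin{equation}
Z(M,\mathfrak s;\mathcal W)=e^{-2\pi i c\,\sigma(\mathcal L)/8}\,I(\mathcal L;\mathcal W).
\label{Z}
\end{equation}
Here $\sigma(\mathcal L)$ is the signature of the linking matrix, which equals the Rokhlin invariant $\mu(M,\mathfrak s)$ modulo $16$. The central charge is $c=K(N^2-1)/(|K|+N)$ for $\SU(N)_K$, with $\sgn(L)$ added for $\U(N)_{K,L}$. The identities that we prove hold for each link $\mathcal L$ separately.

\subsection{The fundamental line}

Keeping $N$ and $k$ fixed, we say that a simple line $Y$ of any of these theories has \emph{type} $\alpha$ if
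\begin{equation}
(R_{Y,Y}-\alpha q)(R_{Y,Y}+\alpha q^{-1})=0,\qquad\theta_Y=\alpha q^N .
\label{type}
\end{equation}
By \eqref{suR}, the line $\square$ of $\SU(N)_K$ has type $q^{-1/N}$. For the line $\square$ of $\SU(K)_{-N}$, the two roots of the quadratic relation are $q^{1/K-1}$ and $-q^{1/K+1}$, and the twist is $q^{1/K-K}=-q^{1/K}q^N$. This line therefore has type $-q^{1/K}$. An abelian charge or a factor of $f$ multiplies $R$ and $\theta$ by a common phase, so the line $(\square,P,\eta)$ has type
\begin{align}
\alpha&=(-1)^\eta\,q^{-1/N}e^{i\pi P^2/(N\tilde L)} &&\text{in }\U(N)_{K,\tilde L},\quad P\equiv1\pmod N,\label{type1}\\
\alpha&=-(-1)^\eta\,q^{1/K}e^{i\pi P^2/(K\tilde L)} &&\text{in }\U(K)_{-N,\tilde L},\quad P\equiv1\pmod K.\label{type2}
\end{align}
In particular the fundamental line $X=(\square,1,0)$ of $\U(N)_{K,L}$ has type
\begin{equation}
\alpha_X=q^{-1/N}e^{i\pi/(NL)} .
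\label{aX}
\end{equation}
This phase and $D$ characterize the theory, in the following sense.

\medskip
\noindent\textbf{Reconstruction.} \emph{Let $N,K\geq1$. Suppose that a theory $\mathcal T$ of section~\ref{sec:cat}, with levels of either sign, has the same $D$ as $\U(N)_{K,L}$ and contains a simple line $Y$ of type $\alpha_X$. Then there is a duality from $\U(N)_{K,L}$ to $\mathcal T$ which sends $X$ to $Y$.}
\medskip

The proof is in appendix~\ref{app:rec}.

\section{Matrix models}
\label{sec:mm}

We treat the two gauge groups together, and first take $K>0$. Let $\Lambda=\Z^N$ for $\U(N)$, and let $\Lambda$ be its traceless sublattice for $\SU(N)$. We denote the rank of $\Lambda$ by $r$ and the dual lattice by $\Lambda^*$. Let $G$ act as $k$ on traceless vectors and, for $\U(N)$, as $L$ on $(1,\dots,1)$. Thus $h\cdot Gh=k\sum_s h_s^2+k'(\sum_s h_s)^2$. In a basis of $\Lambda$ this form is an integer matrix, whose absolute determinant $\Gamma$ and signature $\sigma_G$ are
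\begin{equation}
(\Gamma,\sigma_G)=\begin{cases}(k^{N-1}|L|,\ N-1+\sgn L)&\text{for }\U(N),\\ (k^{N-1}N,\ N-1)&\text{for }\SU(N).\end{cases}
\end{equation}
The Weyl vector $\rho_s=\frac{N+1}2-s$ satisfies $G\rho=k\rho$ and $\rho^2=(N^3-N)/12$.

In this notation the matrix models of \cite{KY} on the lens space with squashing parameter $b$ are
\begin{align}
\tilde Z_n=\frac1{n^rN!}\sum_{h\in\Lambda/n\Lambda}\int d\phi\;&e^{-\frac{i\pi}n[\phi\cdot G\phi+(n-1)h\cdot Gh]}\notag\\
&\times\prod_{s<t}2\sinh\frac\pi n(b^{-1}\phi_{st}+ih_{st})\;2\sinh\frac\pi n(b\phi_{st}-ih_{st}),
\label{mm}
\end{align}
where $\phi_{st}=\phi_s-\phi_t$. The measure gives $\Lambda$ unit covolume, so for $\SU(N)$ it is $d^N\phi\,\delta(\sum_s\phi_s)$. The integral is defined by inserting $e^{-\delta\phi^2}$ and sending $\delta\to0^+$. The partition function proposed in \cite{KY} is $Z_n=e^{i\Theta}\tilde Z_n$, where for both groups their phase can be written as
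\begin{equation}
\Theta=\frac{\pi n}4\big(N(N-1)+\sigma_G\big)+\frac{\pi(b^2+b^{-2})}{nk}\rho^2-\frac{2\pi(n-n^{-1})}k\rho^2 .
\label{Theta}
\end{equation}

Let $\mathcal A_{n-1}$ be the linear chain of $n-1$ unknots, each with framing $2$. Surgery on it gives $L(n,1)$. The result of this section is that, for all $N,K,L,n$ and $b$,
\begin{equation}
\boxed{\;Z_n=I(\mathcal A_{n-1})\;}
\label{mmresult}
\end{equation}
We prove it by reducing both sides to the finite sum
\begin{equation}
\Sigma_n=\frac1{\sqrt{n^r\Gamma}}\sum_{w\in S_N}\sgn(w)\sum_{h\in\Lambda/n\Lambda}
\exp\frac{i\pi}n\Big[-(n-1)h\cdot Gh+2h\cdot(\rho-w\rho)-\frac2k\rho\cdot w\rho\Big].
\label{Sigma}
\end{equation}
The summand is well defined modulo $n\Lambda$, because $n(n-1)$ is even and $\rho-w\rho$ has integer components.

\subsection{Gaussian integration}

The Weyl denominator formula turns the product in \eqref{mm} into
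\begin{equation}
\sum_{u,v\in S_N}\sgn(uv)\exp\frac{2\pi}n\big[y\cdot\phi+i(u\rho-v\rho)\cdot h\big],\qquad y=b^{-1}u\rho+b\,v\rho .
\end{equation}
Each term is integrated with
\begin{equation}
\int d\phi\,e^{-\frac{i\pi}n\phi\cdot G\phi+\frac{2\pi}ny\cdot\phi}=\sqrt{\frac{n^r}\Gamma}\;e^{-\frac{i\pi}4\sigma_G}\,e^{-\frac{i\pi}ny\cdot G^{-1}y},
\end{equation}
where $y\cdot G^{-1}y=[(b^2+b^{-2})\rho^2+2u\rho\cdot v\rho]/k$. After the substitution $h\to uh$, the summand depends on $u$ and $v$ only through $w=u^{-1}v$. This cancels the factor $N!$ and leaves
\begin{equation}
\tilde Z_n=\exp\Big[-\frac{i\pi}4\sigma_G-\frac{i\pi(b^2+b^{-2})}{nk}\rho^2\Big]\,\Sigma_n .
\label{side1}
\end{equation}

\subsection{Surgery sum}

We label a line with $\eta=0$ by its highest weight plus $\rho$, which is a point $x\in\rho+\Lambda^*$. The Kac-Peterson formula \cite{BK}, multiplied for $\U(N)$ by the abelian phases, gives the twist and the Hopf link invariant $DS_{xy}$:
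\begin{equation}
\theta_x=e^{i\pi(x\cdot G^{-1}x-\rho^2/k)},\qquad
S_{xy}=\frac{i^{N(N-1)/2}}{\sqrt\Gamma}\sum_{w\in S_N}\sgn(w)\,e^{-2\pi i\,x\cdot G^{-1}wy}.
\label{KP}
\end{equation}
The chain is a connected sum of Hopf links and $d_x=DS_{\rho x}$, so
\begin{equation}
I(\mathcal A_{n-1})=\sum_{x_1,\dots,x_{n-1}}S_{\rho x_1}\theta_{x_1}^2S_{x_1x_2}\cdots\theta_{x_{n-1}}^2S_{x_{n-1}\rho}.
\label{chain}
\end{equation}
For $n=1$ this means $S_{\rho\rho}$, and the final formula \eqref{side2} below is immediate. We now assume $n\geq2$.

The first step is to extend each sum to $(\rho+\Lambda^*)/G\Lambda$. Call $x$ regular if no $x_s-x_t$ with $s\neq t$ is a multiple of $k$. The lines modulo $f$ correspond to the regular orbits of $S_N\ltimes G\Lambda$. For $\SU(N)$ this is the usual description of the Weyl alcove. For $\U(N)$ there is one further generator, the translation by $Ge_N$, and after reordering it acts on the alcove by
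\begin{equation}
x\mapsto(x_N+k,x_1,\dots,x_{N-1})+k'(1,\dots,1).
\end{equation}
This sends $(\lambda,Q)$ to $(J\lambda,Q+L)$, which is the identification by $B$.

The group $S_N$ acts freely on the regular classes modulo $G\Lambda$. Indeed, $wx-x=Gv$ forces $v$ to be traceless, so $wx-x=kv$, and regularity gives $w=1$. Under $S_N\ltimes G\Lambda$ acting on $x$, the quantity $\theta_x^2$ is invariant and $S_{xy}$ changes by a sign independent of $y$. Each $x_i$ occurs in two factors of $S$, so the summand of \eqref{chain} is invariant. It vanishes if some $x_i$ is not regular. Each sum may thus be replaced by $1/N!$ times the sum over $(\rho+\Lambda^*)/G\Lambda$.

These factors of $1/N!$ cancel when $n-1$ of the $n$ Weyl sums are absorbed into the variables $x_i$. We obtain
\begin{equation}
I(\mathcal A_{n-1})=i^{nN(N-1)/2}\,\Gamma^{\frac n2-1}\,e^{-2\pi i(n-1)\rho^2/k}\sum_w\sgn(w)
\Big\langle e^{i\pi\mathbf x\cdot\mathsf M\mathbf x-2\pi i\xi\cdot\mathbf x}\Big\rangle_{\mathbf x\in(\rho+\Lambda^*)^{n-1}} ,
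\label{unfolded}
\end{equation}
where the bracket now denotes the mean value of a periodic function. With $A$ the Cartan matrix of $A_{n-1}$, we have set
\begin{equation}
\mathsf M=A\otimes G^{-1},\qquad \xi=\frac1k\,(e_1\otimes\rho+e_{n-1}\otimes w\rho).
\end{equation}

The second step is Gauss reciprocity \eqref{recip}, which was applied to lens spaces in \cite{Jeffrey,HT}. In a basis of $\Lambda^*$, the matrix $\mathsf M$ has signature $(n-1)\sigma_G$ and absolute determinant $n^r\Gamma^{1-n}$. The mean value in \eqref{unfolded} therefore equals
\begin{equation}
e^{\frac{i\pi}4(n-1)\sigma_G}\sqrt{n^r\Gamma^{1-n}}\;\big\langle e^{i\pi E}\big\rangle_{\mathbf m\in\Lambda^{n-1}},\qquad
E=2\rho\cdot\sum_jm_j-(\mathbf m+\xi)\cdot\mathsf M^{-1}(\mathbf m+\xi).
\end{equation}
We insert $(A^{-1})_{jl}=\min(j,l)-jl/n$ and put $h=\sum_jj\,m_j$. This gives
\begin{equation}
E=-\sum_{j,l}\min(j,l)\,m_j\cdot Gm_l+\frac{h\cdot Gh}n+\frac{2h\cdot(\rho-w\rho)}n-\frac{2(n-1)\rho^2+2\rho\cdot w\rho}{nk}.
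\end{equation}
Modulo $2$, the double sum and $h\cdot Gh$ are both congruent to $\sum_jj\,m_j\cdot Gm_j$. The first two terms can therefore be replaced by $-\frac{n-1}nh\cdot Gh$, which is the holonomy weight of the matrix model. Since $h$ is uniformly distributed over $\Lambda/n\Lambda$, the mean value is $n^{-r}\sum_h$. Collecting the factors we find
\begin{equation}
I(\mathcal A_{n-1})=\exp\Big[\frac{i\pi}4\big(nN(N-1)+(n-1)\sigma_G\big)-\frac{2\pi i(n-n^{-1})}k\rho^2\Big]\,\Sigma_n .
\label{side2}
\end{equation}

The prefactors in \eqref{side2} and \eqref{side1} differ exactly by $e^{i\Theta}$, which proves \eqref{mmresult} for $K>0$. Reversing the levels conjugates $I$, and it also conjugates the phase of \cite{KY}. It conjugates \eqref{mm} up to $b\to b^{-1}$, which is a symmetry of \eqref{side1}. Hence \eqref{mmresult} holds for $K<0$ as well.

Comparison with \eqref{Z} explains the phase. The quantity $Z_n$ is $e^{2\pi ic(n-1)/8}$ times the canonical partition function, in the spin structure that extends over the $A_{n-1}$ ALE space.

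\section{Level-rank dualities}
\label{sec:dual}

The main result of this paper is the following list.

\medskip
\noindent\textbf{Classification.} \emph{Let $N,K\geq2$. Apart from itself, the theories $\U(\tilde N)_{\tilde K,\tilde L}$ dual to $\U(N)_{K,L}$ are exactly the following.}
\begin{itemize}
\item[(A)] \emph{$\U(K)_{-N,\eps L}$ with $\eps=\pm1$, provided that $L=K-\eps N+mNK$ for an integer $m$ and that $Kx^2+2x+\eps m\equiv0\pmod L$ has an integer solution.}
\item[(B)] \emph{$\U(2)_{K,-L}$, provided that $N=2$ and that every prime factor of $L$ is $1$ modulo $4$.}
\end{itemize}
\emph{Moreover, the dualities {\rm(A)} and the duality $\U(N)_{K,K}\leftrightarrow\SU(K)_{-N}$ hold for all $N,K\geq1$.}
\medskip

Negative $K$ is covered by reversing all levels. The last duality identifies every special unitary theory with a unitary one, so the list also determines all dualities involving $\SU(N)$.

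\subsection{Existence of the dualities}
\label{sec:exist}

By \eqref{D} and \eqref{Pi}, the two sides of each claimed duality have the same $D$. By the reconstruction statement it is enough to find a line of type $\alpha_X$ on the second side. We will use $q^{1/N+1/K}=e^{i\pi/(NK)}$.

For $L=K$ this identity gives $\alpha_X=q^{1/K}$, which is the type of $\square\otimes f$ in $\SU(K)_{-N}$. This proves the first duality in \eqref{HS}.

For (A) we compare \eqref{aX} with \eqref{type2} at $\tilde L=\eps L$. A sign can be absorbed into $\eta$, so the types match for one value of $\eta$ if and only if
\begin{equation}
\frac1{NL}-\frac1{NK}-\frac{\eps P^2}{KL}\in\Z,\qquad P\equiv1\pmod K .
\label{match}
\end{equation}
Put $P=1+Kx$ and multiply by $NKL$. The condition becomes
\begin{equation}
L-K+\eps N+\eps NK(Kx^2+2x)\equiv0\pmod{NKL}.
\end{equation}
Reduction modulo $NK$ shows that $m=(L-K+\eps N)/(NK)$ must be an integer. Division by $\eps NK$ then gives the congruence in (A). Thus \eqref{match} is solvable exactly under the condition in (A), and the duality sends $X$ to $(\square,1+Kx,\eta)$.

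For (B) we compare \eqref{aX} with \eqref{type1} at $\tilde L=-L$. The types match for one value of $\eta$ if and only if
\begin{equation}
P^2\equiv-1\pmod{NL},\qquad P\equiv1\pmod N .
\label{matchB}
\end{equation}
For $N\geq2$ this forces $N=2$. Then $P^2+1\equiv2\pmod4$, so $L$ must be odd. For odd $L$, the congruence $P^2\equiv-1\pmod{2L}$ is solvable exactly when all prime factors of $L$ are $1$ modulo $4$.

\subsection{Absence of other dualities}

Suppose that $\U(N)_{K,L}$ with $N,K\geq2$ is dual to $\U(\tilde N)_{\tilde K,\tilde L}$. The second theory has lines with $d>1$, so $\tilde N,|\tilde K|\geq2$.

Appendix~\ref{app:dim} shows that the smallest dimension greater than $1$ in $\SU(N)_K$ is attained exactly by the lines $J^j\square$ and their conjugates. In the unitary theory the factor $J^j$ can be removed by $B^{-j}$. A duality preserves dimensions, so it sends $X$ to some $Y=(\square,P,\eta)$ or to its conjugate. Conjugation changes neither the twist nor the eigenvalues of the self-braiding. Hence these data agree for $X$ and $Y$.

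Put $\tilde k=\tilde N+|\tilde K|$ and $\tilde q=e^{i\pi/\tilde k}$. Applying \eqref{type1} or \eqref{type2} with the parameters of the second theory, we find that $R_{Y,Y}$ has the two eigenvalues $\tilde\alpha\tilde q$ and $-\tilde\alpha\tilde q^{-1}$, and that
\begin{equation}
\theta_Y=\tilde\alpha\,\tilde q^{\,N'},\qquad N'=\begin{cases}\tilde N&(\tilde K>0),\\|\tilde K|&(\tilde K<0).\end{cases}
\end{equation}
The ratio of the eigenvalues gives $\tilde q^{2}=q^{\pm2}$, and so $\tilde k=k$. Since $k\geq4$ we have $q^2\neq q^{-2}$. The eigenvalues thus correspond in the order written, and $\tilde\alpha=\alpha_X$. The twist now gives $N'=N$, which means
\begin{equation}
(\tilde N,\tilde K)=(N,K)\quad\text{or}\quad(\tilde N,\tilde K)=(K,-N).
\end{equation}
Equality of $D$ gives $|\tilde L|=|L|$. Unless the two theories are identical, the equation $\tilde\alpha=\alpha_X$ therefore implies \eqref{matchB} or \eqref{match}. This completes the proof of the classification.

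The remaining theories, with $N=1$ or $|K|=1$, have only invertible lines and can be dual only to one another. Their dualities are decided by the abelian criterion of \cite{DG}.

\subsection{Solution of the congruence and time reversal}

Let $L=K-\eps N+mNK$, and let $L_*$ be the largest divisor of $L$ that is coprime to $\gcd(N,K)$. We show that the congruence in (A) is solvable if and only if the following two conditions hold.
\begin{itemize}
\item[(i)] $\eps NK$ is a square modulo $L_*$.
\item[(ii)] If $N$ and $K$ are both even, then $m$ is even. If $N\equiv K\equiv2\pmod4$, then $4\,|\,m$.
\end{itemize}

It suffices to consider each prime power $p^e$ that exactly divides $L$. The formula for $L$ shows that $p$ divides either both of $N$ and $K$ or neither.

If $p$ divides neither, multiplication by $K$ turns the congruence into
\begin{equation}
(Kx+1)^2\equiv1-\eps mK\pmod{p^e},
\end{equation}
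where $Kx+1$ ranges over all residues. Since $N(1-\eps mK)\equiv\eps K\pmod L$, a solution exists exactly when $\eps NK$ is a square modulo $p^e$. This is (i).

If $p$ divides both and is odd, the congruence modulo $p$ is $2x+\eps m\equiv0$. It has a simple root, which lifts by Hensel's lemma.

If $p=2$ divides both, $m$ must be even, and the congruence becomes
\begin{equation}
\tfrac K2x^2+x+\eps\tfrac m2\equiv0\pmod{2^{e-1}}.
\end{equation}
The derivative of the left side is odd. By Hensel's lemma a solution therefore fails to exist only when $e\geq2$ and both $K/2$ and $m/2$ are odd. For $K\equiv2\pmod4$, the inequality $e\geq2$ is equivalent to $N\equiv2\pmod4$. This is (ii).

Table~\ref{tab} lists the first cases. For arbitrary $N$ and $K$ we may also choose $x$ freely and put $m=-\eps(Kx^2+2x)$. Then $L=K-\eps NP^2$, which is the infinite family \eqref{family}.

\begin{table}[htb]
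\centering
\begin{tabular}{|c||l|l|}
\hline
$(N,K)$ & $\U(N)_{K,L}\leftrightarrow\U(K)_{-N,-L}$ & $\U(N)_{K,L}\leftrightarrow\U(K)_{-N,L}$\\
\hline\hline
$(2,2)$ & $\mathbf 4,\ 20$ & $\pm16$\\
$(2,3)$ & $-25,\ -7,\ -1,\ \mathbf 5,\ 11,\ 29$ & $-29,\ -23,\ -5,\ \mathbf 1,\ 19,\ 25$\\
$(2,4)$ & $\mathbf 6,\ 22$ & $-14,\ \mathbf 2$\\
$(3,3)$ & $-30,\ -3,\ \mathbf 6,\ 15$ & $\pm9,\ \pm18,\ \pm27$\\
\hline
\end{tabular}
\caption{All levels with $0<|L|\leq30$ for which (A) holds, read off from (i) and (ii). The bold entries are the dualities \eqref{HS}.}
\label{tab}
\end{table}

Time reversal maps $\U(N)_{K,L}$ to $\U(N)_{-K,-L}$. By the classification, a theory with $N,K\geq2$ is dual to its time reverse if and only if
\begin{equation}
K=N,\qquad L=N(2+mN),\qquad -1\text{ is a square modulo }L_*,
\end{equation}
and $m$ satisfies (ii). The case $m=0$ is the known theory $\U(N)_{N,2N}$ \cite{ABHS}. Further examples are $\U(3)_{3,-3}$ and all $\U(N)_{N,N(1+P^2)}$ with $P\equiv1\pmod N$.

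\subsection{Partition functions including the total phase}

A duality $\Phi$ preserves $f$, the quantum dimensions and all colored link invariants. It therefore preserves \eqref{I} term by term. By \eqref{Z}, dual theories $\mathcal T$ and $\tilde{\mathcal T}$ satisfy
\begin{equation}
Z_{\mathcal T}(M,\mathfrak s;\mathcal W)=e^{-2\pi i\,\Delta c\;\mu(M,\mathfrak s)/8}\;Z_{\tilde{\mathcal T}}(M,\mathfrak s;\Phi\mathcal W)
\label{allM}
\end{equation}
on every closed spin three-manifold. For $\mathcal T=\U(N)_{K,L}$ the difference of central charges is the integer
\begin{equation}
\Delta c=\begin{cases}NK&\text{for }\tilde{\mathcal T}=\SU(K)_{-N},\ L=K,\\ NK-1+(1-\eps)\,\sgn L&\text{in case (A)},\\ 2\,\sgn L&\text{in case (B)}.\end{cases}
\end{equation}
The first value agrees with the gravitational counterterm of \cite{HS}.

By \eqref{mmresult}, no such factor appears for the matrix models. For every dual pair and all $n$ and $b$ we have
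\begin{equation}
Z_n[\mathcal T]=Z_n[\tilde{\mathcal T}].
\label{KYproved}
\end{equation}
Under \eqref{dict}, the three identities conjectured in \cite{KY}, with $k'=0,-2,-1$ for positive $k$, are the cases $L=K+N$, $L=K-N$ and $L=K$. They are therefore proved for all $1\leq N<|k|$. The only excluded value is $L=0$, where the matrix integral diverges.

An example shows how the lens space detects the arithmetic condition. Let $L\equiv5\pmod6$ be a prime, and compare $\U(2)_{3,L}$ with $\U(3)_{-2,-L}$. Using $B$, each line can be represented with $Q$ divisible by the rank of the gauge group. On both sides $\lambda$ is then either trivial or the adjoint, which has dimension $\varphi=\frac{1+\sqrt5}2$ and twist $e^{4\pi i/5}$. From $Z_2=D^{-2}\sum_ad_a^2\theta_a^2$ we get
\begin{equation}
Z_2[\U(2)_{3,L}]=\frac FL\sum_{y=0}^{L-1}e^{4\pi iy^2/L},\qquad
Z_2[\U(3)_{-2,-L}]=\frac FL\sum_{y=0}^{L-1}e^{-6\pi iy^2/L},
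\end{equation}
with
\begin{equation}
F=\frac{1+\varphi^2e^{8\pi i/5}}{1+\varphi^2}=\sqrt{\frac{5+\sqrt5}{10}}\;e^{-3\pi i/10}.
\end{equation}
The factor $F$ is $Z_2[\U(2)_{3,1}]$, and it agrees with the value tabulated in \cite{KY} for $N=2$, $k=5$, $k'=-2$. The ratio of the two Gauss sums is the Legendre symbol $\left(\frac{-6}L\right)$, in accordance with (i). For $L=11$ the theories are dual and the partition functions coincide. For $L=17$ the absolute values still coincide, but the signs are opposite and there is no duality.

\section{Discussion}
\label{sec:disc}

We have classified the dualities among unitary and special unitary spin Chern-Simons theories. Once the ranks and the total quantum dimension are matched, the only obstruction is the spin of the fundamental line, and this produces the congruence \eqref{main}. We have also identified the matrix model of \cite{KY} with the surgery sum of the $A_{n-1}$ chain. This accounts for both its holonomy weight and its overall phase.

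We obtained the phase from topology. Its derivation from a supersymmetric gravitational counterterm, as proposed in \cite{KY}, is a separate problem which we have not addressed. The analysis of \cite{CFKK} for bosonic theories is a natural starting point.

We have also not coupled the theories to background $\U(1)$ fields or to matter. The dualities \eqref{HS} describe the massive phases of the conjectured boson/fermion dualities \cite{HS}. In \eqref{family} the fundamental line is mapped to a fundamental line of abelian charge $P$, and one may ask whether this family extends to matter fields in the corresponding representations.

\appendix

\section{Reconstruction from the fundamental line}
\label{app:rec}

We prove the statement at the end of section~\ref{sec:lines}. The first step is the usual skein construction \cite{KW,Blanchet}.

\paragraph{A functor from $\widehat{\mathcal C}$.}
Coloring framed oriented tangles by $X$ or by $Y$ defines linear ribbon functors $F_X$ and $F_Y$, with values in $\widehat{\mathcal C}$ and $\mathcal T$. Equation \eqref{type} is the framed HOMFLY skein relation, and closing one strand in it fixes the loop value to be $(q^N-q^{-N})/(q-q^{-1})$. These relations determine the value of every closed link, so $F_X$ and $F_Y$ agree on closed links.

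Let $\tau$ be a linear combination of tangles, and let $\tau^\dagger$ be its reflection with conjugated coefficients. Both categories are unitary, so both functors send $\dagger$ to the adjoint. Evaluating the closure of $\tau^\dagger\tau$ gives
\begin{equation}
\mathrm{tr}\,F_Y(\tau)^\dagger F_Y(\tau)=\mathrm{tr}\,F_X(\tau)^\dagger F_X(\tau).
\end{equation}
By positivity of the trace, $F_X(\tau)=0$ implies $F_Y(\tau)=0$.

Every morphism in $\widehat{\mathcal C}$ between tensor products of $X$ and $X^*$ is of the form $F_X(\tau)$. Indeed, by bending and braiding strands it suffices to consider $\Hom(X^{\otimes a},X^{\otimes a'})$. This space vanishes for $a\neq a'$ by charge conservation, and it is spanned by braids for $a=a'$. Every simple line with $\eta=0$ is a summand of such a product, since $(\lambda,|\lambda|,0)\subset X^{\otimes|\lambda|}$ and $(\emptyset,N,0)\subset X^{\otimes N}$.

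The rule $F_X(\tau)\mapsto F_Y(\tau)$ is thus well defined and extends, by taking summands and direct sums, to all lines with $\eta=0$. Since $f$ is transparent in $\mathcal T$, we can extend it further by $f\mapsto f$. The result is a ribbon functor $\Phi:\widehat{\mathcal C}\to\mathcal T$ with $\Phi(X)=Y$.

\paragraph{Lines whose image contains the trivial line.}
Let $a$ be a simple line such that $\Phi(a)$ contains the trivial line. The twist acts on $\Phi(a)$ as the scalar $\theta_a$, so $\theta_a=1$. For any simple line $a'$, a meridian loop colored by $\Phi(a')$ acts on $\Phi(a)$ as the scalar $\mathrm{tr}(R_{a',a}R_{a,a'})/d_a$, while it acts on the trivial line as $d_{a'}$. Hence
\begin{equation}
\mathrm{tr}(R_{a',a}R_{a,a'})=d_ad_{a'}.
\end{equation}
The monodromy is unitary and has the same trace as the identity, so it is the identity. Thus $a$ is transparent with twist $1$, and by section~\ref{sec:cat} it is a power of $B$.

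\paragraph{Counting dimensions.}
The line $\Phi(B)$ is invertible and has some finite order $t$. Decomposing $a^*\otimes a'$ into simple lines and using the previous step, we find
\begin{equation}
\dim\Hom(\Phi(a),\Phi(a'))=\#\{j\in t\Z:\ a'=a\otimes B^j\}
\end{equation}
for simple $a$ and $a'$. Therefore $\Phi$ sends simple lines to simple lines, and the lines with $0\leq Q<t|L|$ have distinct images. The squared dimensions of these images add up to $2tD^2$, where the factor $2$ comes from $\eta$. The total in $\mathcal T$ is $2D^2$. Hence $t=1$, and every simple line of $\mathcal T$ is an image.

Since $B$ has infinite order, an isomorphism $\Phi(B)\simeq1$ trivializes all powers of $B$ compatibly. So $\Phi$ descends to a ribbon functor on $\U(N)_{K,L}$. This functor is bijective on simple lines and is therefore an equivalence.

\section{Gauss reciprocity}
\label{app:gauss}

Let $\mathsf M$ be an invertible symmetric rational $d\times d$ matrix of signature $\sigma$, and let $\xi,x_0\in\mathbb Q^d$. We use the classical reciprocity formula in the form
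\begin{equation}
\Big\langle e^{i\pi x\cdot\mathsf Mx-2\pi i\xi\cdot x}\Big\rangle_{x\in x_0+\Z^d}
=e^{\frac{i\pi\sigma}4}\sqrt{|\det\mathsf M|}\;
\Big\langle e^{2\pi im\cdot x_0-i\pi(m+\xi)\cdot\mathsf M^{-1}(m+\xi)}\Big\rangle_{m\in\Z^d}.
\label{recip}
\end{equation}
Both functions are periodic because the data are rational.

For $\delta>0$ and $y=m+\xi$, Poisson summation gives
\begin{equation}
\sum_{x\in x_0+\Z^d}e^{-\pi x\cdot(\delta-i\mathsf M)x-2\pi i\xi\cdot x}
=\det(\delta-i\mathsf M)^{-1/2}\sum_{m\in\Z^d}e^{2\pi im\cdot x_0-\pi y\cdot(\delta-i\mathsf M)^{-1}y}.
\end{equation}
We multiply by $\delta^{d/2}$ and send $\delta\to0$. The left side tends to the left side of \eqref{recip}, and the determinant factor tends to $e^{i\pi\sigma/4}|\det\mathsf M|^{-1/2}$. In the last sum we expand
\begin{equation}
(\delta-i\mathsf M)^{-1}=i\mathsf M^{-1}+\delta\mathsf M^{-2}+O(\delta^2).
\end{equation}
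Dropping the remainder changes each term by $O(\delta^2y^2e^{-\kappa\delta y^2})$ for some $\kappa>0$, so the total error is $O(\delta)$. The remaining Gaussian weight $\delta^{d/2}e^{-\pi\delta y\cdot\mathsf M^{-2}y}$ produces $|\det\mathsf M|$ times the mean value. This proves \eqref{recip}.

\section{The smallest quantum dimension}
\label{app:dim}

Let $N,K\geq2$. We show that the smallest dimension greater than $1$ in $\SU(N)_K$ is attained exactly by the lines $J^j\square$ and their conjugates. This fact and the use of concavity are known from \cite{GRW}.

The simple lines are the integer points of the simplex of affine Dynkin labels $a_0,\dots,a_{N-1}\geq0$ with $\sum_ia_i=K$. Fusion with $J$ permutes the labels cyclically, and the vertices are the lines $J^j$. The dimension is
\begin{equation}
d(a)=\prod_{1\leq i\leq j<N}\frac{\sin\frac\pi k(a_i+\dots+a_j+j-i+1)}{\sin\frac\pi k(j-i+1)} .
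\end{equation}
All arguments lie in $(0,\pi)$, where $\log\sin$ is strictly concave. Hence $\log d$ is strictly concave on the simplex. It vanishes at the vertices, so $d>1$ at all other points.

Let $a$ minimize $d$ among the integer points that are not vertices. It has two non-zero labels $a_i$ and $a_j$, and so it is the midpoint of the two lines $a\pm(e_i-e_j)$. One of these has strictly smaller dimension and must be a vertex. Up to exchanging $i$ and $j$, this gives $a=(K-1)e_i+e_j$. Thus $a$ is a power of $J$ times an antisymmetric representation $\wedge^p$ with $1\leq p\leq N-1$.

Finally, we have
\begin{equation}
\frac{d(\wedge^{p+1})}{d(\wedge^p)}=\frac{\sin\frac\pi k(N-p)}{\sin\frac\pi k(p+1)} .
\end{equation}
The two angles add up to $\pi(N+1)/k<\pi$, so the ratio exceeds $1$ whenever $N-p>p+1$. Together with $d(\wedge^p)=d(\wedge^{N-p})$, this shows that the minimum occurs exactly at $p=1$ and $p=N-1$.

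\end{document}
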